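\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exem}[lem]{Example}

\begin{document}
\title[The socle of a Steinberg algebra]{Amenability and the socle of a Steinberg algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The socle of a Leavitt path algebra is generated by its line points and is locally matricial. We determine what becomes
of this theorem for the Steinberg algebra of an arbitrary ample groupoid, Hausdorff or not. The main step concerns
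group algebras: if $KG$ has a minimal left ideal, for any field $K$, then $G$ is amenable and all its residually finite
subgroups are finite. If $K$ has characteristic $p$ and is not algebraic over $\mathbb{F}_p$, then $G$ is locally
finite, which completes the classification of group algebras with nonzero socle over these fields. It follows that the
line point theorem holds over every field for all groupoids with torsion-free isotropy and for all prime Steinberg
algebras of Hausdorff groupoids. The socle of every complex Steinberg algebra is computed explicitly, and it is locally
matricial.
\end{abstract}

\maketitle

\section*{Introduction}

Steinberg algebras were introduced in \cite{S} and \cite{CFST}. They are convolution algebras $A_K(\G)$ attached to a
field $K$ and an ample groupoid $\G$. Leavitt path algebras, Kumjian--Pask algebras, inverse semigroup algebras and
group algebras are all of this form.

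The socle of an algebra is the sum of its minimal left ideals. Aranda Pino, Mart\'{\i}n Barquero, Mart\'{\i}n
Gonz\'alez and Siles Molina proved in \cite{AMMS1} that the socle of the Leavitt path algebra of a row-finite graph is
the ideal generated by the line points, and that it is locally matricial. Their description was extended to graphs that
are not row-finite in \cite{AMMS2} and to Kumjian--Pask algebras in \cite{BH}. The most general version known to us is
due to Clark, Gil Canto, Mart\'{\i}n Barquero, Mart\'{\i}n Gonz\'alez and Ruiz Campos \cite{CGMMR}; it is applied to
separated graphs in \cite{ABD}. For a Hausdorff groupoid, they show that every minimal left ideal comes from the group
algebra of the isotropy group at an isolated unit. They then compute the socle under their Condition (LP), which
\emph{assumes} that the group algebra of each nontrivial isotropy group has zero socle.

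As is pointed out in \cite{CGMMR}, what stands in the way of removing (LP) is the open problem of deciding which group
algebras have minimal left ideals. Passman \cite{P1} showed that, over an algebraically closed field, only finite
groups admit a minimal left ideal affording a finite dimensional representation. Hartley and Richardson \cite{HR}
solved the problem for locally finite groups, among which there are infinite examples; see also \cite{R}. What is left
is to decide whether $\Soc(KG)\ne0$ forces $G$ to be locally finite.

We prove that it does for every field of characteristic $p$ that is not algebraic over $\mathbb{F}_p$ (Theorem
\ref{locfin}). Over an arbitrary field, we prove that $G$ must be amenable, that its residually finite subgroups must
be finite, and that $KG$ cannot be prime unless $G=1$ (Theorem \ref{amenable} and Corollary \ref{conseq}). Together
with a reduction valid for non-Hausdorff groupoids, this gives our description of $\Soc(A_K(\G))$, Theorem \ref{main},
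which makes no assumption on $\G$. We do not obtain local finiteness over all fields. Remark \ref{gap} says what
remains open.

In characteristic zero some of these conclusions (periodicity, the prime case, finiteness over $\mathbb{C}$) can also
be reached through the positivity of the trace, and we claim no novelty for them. In positive characteristic that tool
is missing, and even direct finiteness has been announced to fail \cite{O}. We use instead the action of the group on
its Furstenberg boundary. This idea is borrowed from the theory of C*-simplicity \cite{Po, KK, BKKO}. We combine it
with a form of Bartholdi's characterization of amenability \cite{B, KL}.

There are five sections. Section 1 fixes notation and collects three preliminary facts. Section 2 proves the
amenability theorem, and Section 3 passes from amenability to local finiteness. In Section 4 we find the minimal left
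ideals of an arbitrary Steinberg algebra; without the Hausdorff property they need not come from isolated units.
Section 5 contains the description of the socle, its consequences, and its structure as an algebra.

\section{Definitions and preliminary results}

Throughout, $K$ is a field and $\Soc$ means the left socle. The socle is a two-sided ideal, and so is each of its
\emph{homogeneous components}, that is, each sum of all the minimal left ideals in one isomorphism class. We write
$\M_\Lambda(R)$ for the ring of $\Lambda\times\Lambda$ matrices over $R$ with finitely many nonzero entries. An algebra
is \emph{locally matricial} if it is a direct limit of finite products of algebras $\M_n(K)$. For a subgroup $H$ of a
group $G$, we denote by $\omega_G(H)$ the kernel of the natural map $KG\to K[G/H]$. It is the left ideal generated by
the elements $h-1$, $h\in H$.

An \emph{ample groupoid} is an \'etale groupoid $\G$ whose unit space $\G^0$ is Hausdorff and has a basis of compact
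open sets. We do not require $\G$ to be Hausdorff. The source and range maps are $s$ and $r$. For $x\in\G^0$, the
\emph{isotropy group} is $G_x=s^{-1}(x)\cap r^{-1}(x)$ and the \emph{orbit} is $[x]=r(s^{-1}(x))$.

The functions $\G\to K$ that have finite support on each fibre of $s$ and of $r$ form an algebra under the convolution
$(fg)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta)$. We use two of its subalgebras. The \emph{Steinberg algebra}
$A_K(\G)$ is spanned by the characteristic functions $1_B$ of the compact open bisections $B$; it has local units. The
algebra $K[\G]$ consists of the functions of finite support. We identify $\gamma\in\G$ with $1_{\{\gamma\}}\in K[\G]$.
Thus, for a unit $x$, the product $fx$ is the restriction of $f$ to $s^{-1}(x)$.

\begin{lem}\label{same}
If $h\in K[\G]$, then $A_K(\G)h=K[\G]h$ and $hA_K(\G)=hK[\G]$.
\end{lem}
\begin{proof}
Let $e$ be the sum of the finitely many units in $r(\supp h)$. For $f\in A_K(\G)$ we have $fh=(fe)h$ and $fe\in K[\G]$.
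Conversely, each $\gamma\in\G$ lies in a compact open bisection $B$ with $s(B)\cap r(\supp h)\subseteq\{s(\gamma)\}$,
and then $\gamma h=1_Bh$. The second equality is symmetric.
\end{proof}

The \emph{amenable radical} of a group $\Gamma$ is its largest amenable normal subgroup. The quotient by it has trivial
amenable radical. A \emph{boundary} of $\Gamma$ is a nonempty compact Hausdorff $\Gamma$-space $X$ such that the weak*
closure of the orbit of any Radon probability measure contains all the point masses. We need the following theorem of
Furman \cite[Proposition 7]{F} (see also \cite{BKKO}): \emph{the kernel of the action of $\Gamma$ on its universal, or
Furstenberg, boundary is the amenable radical of $\Gamma$.}

\begin{lem}\label{push}
Let $O$ be a nonempty open subset of a boundary $X$ of $\Gamma$, and let $c<1$. There exist $g_1,\dots,g_m\in\Gamma$
such that every Radon probability measure $\mu$ on $X$ satisfies $\mu(g_iO)>c$ for some $i$. In particular, every
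finite subset of $X$ has a translate contained in $O$.
\end{lem}
\begin{proof}
The sets $\{\mu\mid\mu(gO)>c\}$, $g\in\Gamma$, are weak* open and cover the compact space of probability measures. For
the last assertion, take $\mu$ uniform on the finite set and $c$ close to $1$.
\end{proof}

A \emph{crossed product} $R=B*\Gamma$ is a nonzero unital $\Gamma$-graded $K$-algebra with identity component $B$ that
has an invertible element $\bar\gamma$ in each degree $\gamma$. We take $\bar1=1$. We write $z_\gamma$ for the
component of $z\in R$ in degree $\gamma$, and $\supp z=\{\gamma\mid z_\gamma\ne0\}$. For $H\le\Gamma$, let $R_H$ be the
sum of the components with degree in $H$. The projection $\pi_H:R\to R_H$ is a map of $R_H$-bimodules.

The next result follows from \cite{B} for group algebras, and from \cite{KL} when $B$ is a domain. We need it for other
$B$, so we give a proof. It is modelled on the expander codes of \cite{SS}.

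\begin{prop}\label{length}
If a crossed product $R=B*\Gamma$ has finite length as a left $R$-module, then $\Gamma$ is amenable.
\end{prop}
\begin{proof}
Suppose that $\Gamma$ is not amenable. By Kesten's criterion \cite{Ke}, the average of the right translations by some
finite symmetric set has norm less than $1$ on $\ell^2(\Gamma)$. Some power of this operator has norm at most $1/4$. So
there is a list $s_1,\dots,s_n\in\Gamma$, with repetitions allowed and $n=2m$ even, such that
\begin{equation}\label{kesten}
|\{(\gamma,i)\mid \gamma\in Z,\ \gamma s_i\in Z\}|\le m|Z|/2\quad\text{for every finite }Z\subseteq\Gamma.
\end{equation}
A finite extension of scalars preserves the hypothesis, so we may assume that $K$ contains distinct nonzero elements
$\lambda_1,\dots,\lambda_{2n}$. Define a map of left modules $\Phi:R^n\to R^m$ by
$$\Phi(z_1,\dots,z_n)=\Big(\sum_{i=1}^n\big(\lambda_i^jz_i+\lambda_{n+i}^jz_i\bar s_i\big)\Big)_{0\le j<m}.$$

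Let $z=(z_1,\dots,z_n)\ne0$. Put $E=\{(\gamma,i)\mid (z_i)_\gamma\ne0\}$. Let $d(\gamma)$ be the number of nonzero
terms among the $2n$ elements $(z_i)_\gamma$, $(z_i\bar s_i)_\gamma$, and let $Z=\{\gamma\mid d(\gamma)>0\}$. If
$(\gamma,i)\in E$, then $\gamma,\gamma s_i\in Z$. Hence \eqref{kesten} gives $\sum_{\gamma\in Z}d(\gamma)=2|E|\le
m|Z|$, and some $\gamma$ has $1\le d(\gamma)\le m$. Any $m$ columns of the Vandermonde matrix $(\lambda_i^j)$ are
linearly independent, so some coordinate of $\Phi(z)$ has a nonzero component in degree $\gamma$. Thus $R^{2m}$ embeds
in $R^m$, which is impossible if $R$ has finite length.
\end{proof}

\section{Minimal left ideals of group algebras}

We treat amenable groups first, then groups with trivial amenable radical, and finally put the two cases together. The
first case rests on a familiar kind of count along F{\o}lner sets.

\begin{lem}\label{count}
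Let $N$ be an amenable group, and let $a_1,\dots,a_m\in KN$ be nonzero elements whose supports have at most $d$
elements. If the external direct sum $\bigoplus_iKNa_i$ is isomorphic to a submodule or to a quotient of $KN$, then
$m\le d^2$.
\end{lem}
\begin{proof}
Let $b_i\in KN$ be the image, respectively a preimage, of the generator $a_i$ of the $i$th summand, and let
$T=\bigcup_i\supp b_i$. Given a finite set $F\subseteq N$, choose $F_i\subseteq F$ maximal such that the sets $g\supp
a_i$, $g\in F_i$, are pairwise disjoint. Then $F\subseteq F_i(\supp a_i)(\supp a_i)^{-1}$, so $|F_i|\ge|F|/d^2$. The
elements $gb_i$, for $1\le i\le m$ and $g\in F_i$, are linearly independent and supported in $FT$. Therefore
$m|F|/d^2\le|FT|$. By amenability, $F$ can be chosen with $|FT|/|F|$ arbitrarily close to $1$.
\end{proof}

\begin{prop}\label{amcase}
Let $N$ be an amenable group, $W$ a minimal left ideal of $KN$, and $P$ the annihilator of the module $W$. Then:
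\begin{enumerate}
\item $KN/P$ is simple artinian;
\item the homogeneous component of $W$ has finite length as a left module;
\item $P$ has only finitely many images under the automorphisms of $N$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $W=KNa$ and $d=|\supp a|$. If $W$ has $m$ elements that are independent over the division ring
$\operatorname{End}_{KN}(W)$, then $W^m$ is a quotient of $KN$ by the density theorem. So $m\le d^2$ by Lemma
\ref{count}, and (1) follows, again by density. Part (2) is immediate from the lemma. Finally, if
$\sigma_1(P),\dots,\sigma_m(P)$ are distinct, then the minimal left ideals $KN\sigma_i(a)$ are pairwise nonisomorphic.
Their sum is therefore direct, and $m\le d^2$.
\end{proof}

The following is the central step. The action on the boundary is only known to be faithful, not free. Minimality of the
left ideal makes up for this.

\begin{prop}\label{boundary}
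Let $B$ be a simple artinian $K$-algebra and $\Gamma$ a group with trivial amenable radical. If a crossed product
$R=B*\Gamma$ has a minimal left ideal, then $\Gamma=1$.
\end{prop}
\begin{proof}
By Furman's theorem, $\Gamma$ acts faithfully on a boundary $X$. For $\eta\in X$, write $\Gamma_\eta$ for its
stabilizer and $\pi_\eta$ for $\pi_{\Gamma_\eta}$. Comparing degrees, we see that
\begin{equation}\label{equiv}
\pi_\eta(\bar g^{-1}z\bar g)=\bar g^{-1}\pi_{g\eta}(z)\bar g\qquad(z\in R,\ g\in\Gamma).
\end{equation}
Let $I=\Soc(R)$. Each $\pi_\eta(I)$ is a two-sided ideal of $R_{\Gamma_\eta}$.

\smallskip
\emph{Step 1: there exist $\xi\in X$ and $w\in I$ with $\pi_\xi(w)=1$.}

Let $Rf$ be a minimal left ideal, where $f=\sum_{u\in U}\bar ub_u$ and $0\ne b_u\in B$. Multiplying $f$ on the left by
a homogeneous unit, we may assume that $1\in U$. Choose a nonempty finite set $Y\subseteq X$ such that each $u\in
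U\setminus\{1\}$ moves some point of $Y$. Let $H$ be the pointwise stabilizer of $Y$, and fix $\xi\in Y$. Then
$\pi_H(f)=b_1$.

There is a nonempty open set $O\subseteq X$ such that each $u\in U$ fixes either every point of $O$ or none. To find
it, start with $X$ and consider the elements $u\in U$ in turn, removing the closed set of fixed points of $u$ whenever
it does not contain the current open set. For $\eta\in O$, the element $\pi_\eta(f)$ is independent of $\eta$, and it is
nonzero because $1\in U$.

By Lemma \ref{push}, there is $g\in\Gamma$ with $gUY\subseteq O$. By \eqref{equiv}, the element $y_0=\pi_\eta(\bar
g^{-1}f\bar g)$ is nonzero and is the same for all $\eta\in UY$. Since $Bb_1B=B$, there is $b\in B$ with $y_0bb_1\ne0$.
Put $h=\bar g^{-1}f\bar gb\in I$ and $y=y_0b$. Then
$$\pi_\eta(h)=y\quad\text{for all }\eta\in UY,\qquad\text{and}\qquad yb_1\ne0.$$
In particular $y\in R_H$, because $Y\subseteq UY$. For $u\in U$ set $c_u=\bar u^{-1}y\bar ub_u$. By \eqref{equiv},
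$$c_u=\pi_\eta(\bar u^{-1}h\bar ub_u)\quad\text{for every }\eta\in Y.$$
Hence $c_u\in R_H\cap\pi_\xi(I)$.

Now $\pi_H(yf)=yb_1\ne0$, so $yf\ne0$. By minimality there is $z\in R$ with $f=zyf=\sum_uz\bar uc_u$. Applying $\pi_H$,
and using $H\le\Gamma_\xi$, we obtain
$$b_1=\sum_{u\in U}\pi_H(z\bar u)c_u\in\pi_\xi(I).$$
As $Bb_1B=B$, the ideal $\pi_\xi(I)$ contains $1$.

\smallskip
\emph{Step 2: the left module $R$ embeds in $I^m$ for some $m$.}

Let $F=\supp(w-1)$. Every element of $F$ moves $\xi$, so $\xi$ has an open neighbourhood $O'$ with $u^{-1}O'\cap
O'=\emptyset$ for all $u\in F$. Take $g_1,\dots,g_m$ as in Lemma \ref{push} for $O'$ and $c=|F|/(|F|+1)$. We claim that
the homomorphism
$$R\to I^m,\qquad z\mapsto(z\bar g_1w,\dots,z\bar g_mw),$$
is injective.

Let $z\ne0$, and let $\mu$ be the average over $\gamma\in\supp z$ of the point masses at $\gamma^{-1}\xi$. Choose $i$
with $\mu(g_iO')>c$, and put $z'=z\bar g_i$. Split $\supp z'$ into
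$$Z_0=\{\gamma\in\supp z'\mid\gamma^{-1}\xi\in O'\}$$
and its complement $Z_1$. The choice of $i$ says that $|Z_0|>|F||Z_1|$, so there is $\gamma\in Z_0\setminus Z_1F$. The
choice of $O'$ gives $Z_0F\cap Z_0=\emptyset$. Hence $\gamma\notin\supp(z'(w-1))$, and $(z'w)_\gamma=z'_\gamma\ne0$.
This proves the claim.

\smallskip
By Step 2, the cyclic module $R$ is semisimple, so it has finite length. By Proposition \ref{length}, $\Gamma$ is
amenable. It therefore equals its amenable radical, which is trivial.
\end{proof}

\begin{theor}\label{amenable}
Let $K$ be any field and $G$ any group. If $KG$ has a minimal left ideal, then $G$ is amenable.
\end{theor}
\begin{proof}
Let $V$ be a minimal left ideal and $N$ the amenable radical of $G$.

We first restrict $V$ to $N$ by a standard argument. Write $KG=\bigoplus_ttKN$, with $t$ running over a transversal.
Let $E$ be an essential left ideal of $KN$. Since $N$ is normal, $tE$ is an essential $KN$-submodule of $tKN$. So the
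left ideal $KG\cdot E=\bigoplus_ttE$ is essential in $KG$ as a $KN$-submodule. It meets $V$, and hence contains $V$.
The intersection of all such $E$ is $\Soc(KN)$, whence $V\subseteq\bigoplus_tt\Soc(KN)$. Thus $V$ is a semisimple
$KN$-module, and it contains a copy of a minimal left ideal $W$ of $KN$.

Let $P$ be the annihilator of $W$ in $KN$, and let $T=\{g\in G\mid gPg^{-1}=P\}\supseteq N$. By Proposition
\ref{amcase}, $B=KN/P$ is simple artinian and $T$ has finite index in $G$. The algebra $R=KT/(P\cdot KT)$ is a crossed
product $B*\Gamma$, where $\Gamma=T/N$. We check the hypotheses of Proposition \ref{boundary}.

The subspace $V_0=\{v\in V\mid Pv=0\}$ is the $W$-homogeneous component of the $KN$-module $V$, and it is a
$KT$-module. The translates $gV_0$, $gT\in G/T$, are distinct homogeneous components, so $V=\bigoplus_{gT}gV_0$. If
$V_1$ is a nonzero $KT$-submodule of $V_0$, then $\bigoplus_{gT}gV_1=V$, and so $V_1=V_0$. Thus $V_0$ is a simple
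$R$-module.

Since $KG$ is a free left $KT$-module, $V_0$ embeds in $KT$. Its image lies in
$$\{z\in KT\mid Pz=0\}=KT\cdot S\cong R\otimes_BS,\qquad\text{where }S=\{a\in KN\mid Pa=0\}.$$
Every $B$-module is projective, so $R\otimes_BS$ is a projective $R$-module. Hence $V_0$ embeds in a free $R$-module
and, being simple, in $R$. So $R$ has a minimal left ideal.

Next, $\Gamma$ contains a subgroup $\Gamma_0$ that is normal and of finite index in $G/N$. The amenable radical of
$\Gamma_0$ is normal in $G/N$, hence trivial. So an amenable normal subgroup of $\Gamma$ meets $\Gamma_0$ trivially,
and therefore centralizes it. The centralizer of $\Gamma_0$ in $G/N$ is normal and virtually abelian, hence also
trivial. Thus $\Gamma$ has trivial amenable radical.

Proposition \ref{boundary} now gives $T=N$. So $N$ has finite index in $G$, and $G$ is amenable.
\end{proof}

Proposition \ref{amcase} therefore applies to every group, with the following consequences.

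\begin{corol}\label{conseq}
Let $V$ be a minimal left ideal of $KG$, with annihilator $P$ and homogeneous component $S$.
\begin{enumerate}
\item $KG/P$ is simple artinian, and either $S^2=0$ or $S\cong KG/P$ as algebras.
\item Every residually finite subgroup of $G$ is finite. In particular, $G$ is periodic.
\item If $G\ne1$, then $KG$ is not prime, and $G$ has a nontrivial finite normal subgroup.
\end{enumerate}
Moreover, the left and right socles of any group algebra coincide.
\end{corol}
\begin{proof}
By Theorem \ref{amenable} and Proposition \ref{amcase}, $KG/P$ is simple artinian and $S$ has finite length.

(1) We have $PS=0$. Let $\tau(a)$ denote the coefficient of $1$ in $a\in KG$. For $a\in S$, $b\in P$ and $g\in G$ we
get $\tau(abg)=\tau(bga)=0$, so $SP=0$ as well. If $S\subseteq P$, then $S^2=0$. Otherwise $S+P=KG$ and $S\cap
P\subseteq PS+SP=0$, so $S\cong KG/P$.

(2) Let $H\le G$ be residually finite. As $H_0$ runs over its subgroups of finite index, the left ideals
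$\omega_G(H_0)$ form a downward directed family with zero intersection. Since $S$ has finite length,
$S\cap\omega_G(H_0)=0$ for some $H_0$. Take $0\ne a\in S$. For $h\in H_0$ we have $a(h-1)\in S\cap\omega_G(H_0)=0$. So
the finite set $\supp a$ is a union of cosets of $H_0$, and $H$ is finite.

(3) If $KG$ is prime, then $PS=0$ forces $P=0$. So $KG$ is simple, its augmentation ideal is zero, and $G=1$. By
Connell's theorem \cite[Chapter 4]{P2}, $KG$ is prime if and only if $G$ has no nontrivial finite normal subgroup.

Finally, $SP=0$ shows that $S$ is a right module over $KG/P$, hence semisimple. So the left socle lies in the right
socle. The anti-automorphism $g\mapsto g^{-1}$ gives the reverse inclusion.
\end{proof}

\section{Local finiteness}

Let $k$ be the algebraic closure in $K$ of the prime field. We call $K$ \emph{transcendental} if $K\ne k$. In order to
use a transcendental element, we first show that the artinian ring of Corollary \ref{conseq} is defined over $k$. The
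first half of the proof is the usual $\Delta$-method; compare \cite{P1} and \cite[Chapter 4]{P2}.

\begin{lem}\label{descent}
The annihilator $P$ of a minimal left ideal $V$ of $KG$ is spanned over $K$ by $P\cap kG$.
\end{lem}
\begin{proof}
Let $\Delta$ be the normal subgroup of $G$ formed by the elements with finitely many conjugates. Take $a\in P$ and
$v\in V$, and write $a=a_0+a_1$ with $a_0=\pi_\Delta(a)$. The centralizer $C$ of $\supp a_0$ has finite index in $G$.
For $g\in C$ we have $g^{-1}agv=0$, that is, $a_0v=-g^{-1}a_1gv$.

Suppose that $z\in\supp(a_0v)$. Then each $g\in C$ satisfies $g^{-1}ug=zu'^{-1}$ for some $u\in\supp a_1$ and
$u'\in\supp v$. So $C$, and hence $G$, is covered by finitely many cosets of the centralizers $C_G(u)$, $u\in\supp
a_1$. These have infinite index, which contradicts B.~H.~Neumann's covering lemma. Thus $a_0v=0$, and we conclude that
$\pi_\Delta(P)\subseteq P$. Since $a=\sum_t\pi_\Delta(at^{-1})t$, with $t$ running over a transversal, $P$ is generated
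by $P\cap K\Delta$.

The group $G$ is periodic, so by Dietzmann's lemma $\Delta$ is the directed union of the finite normal subgroups $N$ of
$G$. It is enough to show that each $P\cap KN$ is spanned by elements of $kN$. The Jacobson radical $J(KN)$ generates a
nilpotent ideal of $KG$, so it lies in $P$. Write $kN/J(kN)=\prod_iC_i$ with each $C_i$ simple. As $k$ is perfect and
algebraically closed in $K$, the tensor product of $K$ with the centre of $C_i$ is a field. So each $K\otimes_kC_i$ is
simple, and $J(KN)=K\otimes_kJ(kN)$. Every ideal of $KN$ that contains $J(KN)$ is therefore extended from $kN$.
\end{proof}

\begin{theor}\label{locfin}
Let $K$ be a transcendental field, and suppose that $KG$ has a minimal left ideal, with annihilator $P$.
\begin{enumerate}
\item If $K$ has positive characteristic, then $G$ is locally finite, and $KG/P$ is a matrix ring over an algebraic
field extension of $K$.
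\item If $K$ is algebraically closed or real closed, then $G$ is finite.
\end{enumerate}
\end{theor}
\begin{proof}
Let $R=kG/(P\cap kG)$. By Lemma \ref{descent} and Corollary \ref{conseq}, $K\otimes_kR\cong KG/P$ is simple artinian.
Extension of scalars preserves strict inclusions of one-sided and two-sided ideals. So $L\otimes_kR$ is simple artinian
for every field $L$ between $k$ and $K$. In particular, $R\cong\M_n(D)$ for a division $k$-algebra $D$.

We show that $R$ is algebraic over $k$, by an argument that goes back to Amitsur. Take $t\in K\setminus k$ and $a\in
R$. The artinian ring $k(t)\otimes_kR$ embeds in the Laurent series ring $R((t))$, where $1-ta$ has inverse
$\sum_{j\ge0}t^ja^j$. So $1-ta$ is not a zero divisor in $k(t)\otimes_kR$, and hence is invertible there. Consequently
there is a nonzero $q=\sum_iq_it^i\in k[t]$ such that $q\sum_jt^ja^j\in R[t]$. The coefficient of $t^l$, for large $l$,
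gives $\sum_iq_ia^{l-i}=0$. Thus $R$, and with it $D$, is algebraic over $k$.

In case (1), $D$ is algebraic over a finite field, so it is commutative by Jacobson's theorem \cite[\S13]{L}. Since
$KG/P\cong\M_n(K\otimes_kD)$ is simple, $K\otimes_kD$ is a field, and it is algebraic over $K$. So the image of $KH$ in
$KG/P$ is finite dimensional for every finitely generated $H\le G$.

In case (2), $k$ is algebraically closed or real closed. So $D=k$ or, by Frobenius' theorem \cite[\S13]{L},
$\dim_kD\le4$. The image of $KH$ in $KG/P$ is then finite dimensional for $H=G$.

In both cases, let $v$ be a nonzero element of the minimal left ideal. The space $KHv$ is finite dimensional, so the
union $H\supp v$ of the supports of its elements is finite. Hence $H$ is finite.
\end{proof}

\begin{defi}
Let $\mathbb{F}$ be the prime field of $K$. For a finite set $\pi$ of primes different from the characteristic of $K$,
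let $\mu_\pi\cong\prod_{q\in\pi}\Z(q^\infty)$ be the group of roots of unity in $\overline K$ whose orders involve only
primes in $\pi$. We call a group \emph{$K$-admissible} if it has a subgroup of finite index isomorphic to some
$\mu_\pi$ with $[K\cap\mathbb{F}(\mu_\pi):\mathbb{F}]<\infty$. The choice $\pi=\emptyset$ gives the finite groups.
\end{defi}

The theorem of Hartley and Richardson \cite{HR} states that, \emph{for a locally finite group $G$, the socle of $KG$ is
nonzero if and only if $G$ is $K$-admissible}. Admissible groups are locally finite, so Theorem \ref{locfin} yields a
complete classification.

\begin{corol}\label{classif}
Let $K$ be a transcendental field of positive characteristic and $G$ an arbitrary group. Then $\Soc(KG)\ne0$ if and
only if $G$ is $K$-admissible.
\end{corol}

\section{Minimal left ideals of Steinberg algebras}

From now on, $\G$ is an arbitrary ample groupoid and $A=A_K(\G)$. For Hausdorff groupoids, Proposition \ref{finite} and
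Theorem \ref{minimal} below are essentially contained in \cite[Section 3]{CGMMR}.

\begin{prop}\label{finite}
The minimal left ideals of $A$ are exactly the minimal left ideals of $K[\G]$ that are contained in $A$.
\end{prop}
\begin{proof}
By Lemma \ref{same}, the left $A$-submodules of $K[\G]$ are its left ideals. So we only need to prove that a minimal
left ideal $V$ of $A$ contains a nonzero function of finite support.

Take $f\in V$ and $\gamma\in\G$ with $f(\gamma)\ne0$, and put $x=s(\gamma)$ and $y=r(\gamma)$. The $A$-linear map
$v\mapsto vx$ is nonzero on $V$, hence injective. Since $fx$ has finite support, there is a compact open set
$U\subseteq\G^0$ with $U\cap r(\supp(fx))=\{y\}$. For every compact open $W$ with $y\in W\subseteq U$ we have
$1_Wfx=yfx\ne0$. By injectivity, $1_Wf=1_Uf$ for all these $W$. Their intersection is $\{y\}$. So the nonzero element
$1_Uf$ of $V$ is supported in $r^{-1}(y)$, and has finite support.
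\end{proof}

We must now find the functions of finite support in $A$. For a unit $x$, put $J_x=A\cap KG_x$.

\begin{defi}
Let $\mathcal U$ be a nonprincipal ultrafilter on $\G^0$ that converges to $x$. The set $X_{\mathcal U}$ of all its
limits in $\G$ is a subgroup of $G_x$, by continuity of the operations. We call the subgroups obtained in this way the
\emph{limit subgroups} at $x$.
\end{defi}

There are no limit subgroups at an isolated unit, and there is at least one at every other unit. If $\G$ is Hausdorff,
they are all trivial. Subgroups of this kind, and coset conditions like the next one, appear in the study of the
singular ideal; see \cite{BGHL}.

\begin{prop}\label{Jx}
The space $J_x$ consists of the elements of $KG_x$ that lie in $\omega_{G_x}(X)$ for every limit subgroup $X$ at $x$.
In particular, $J_x=KG_x$ if $x$ is isolated. If $x$ is not isolated, and either $\G$ is Hausdorff or $G_x$ is trivial,
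then $J_x=0$.
\end{prop}
\begin{proof}
Observe first that if $h\in A$ and $hx=0$, then $h1_W=0$ for some compact open neighbourhood $W$ of $x$ in $\G^0$.
Indeed, write $h=\sum_ic_i1_{C_i}$ with each $C_i$ a compact open bisection. Take $W$ so small that $C_iW=\emptyset$
whenever $x\notin s(C_i)$, and $C_iW=C_jW$ whenever $C_i$ and $C_j$ have the same element with source $x$. Collecting
equal terms gives $h1_W=0$.

Let $a=\sum_ga_gg\in KG_x$. Choose compact open bisections $B_g\ni g$ for $g\in\supp a$, and put $f=\sum_ga_g1_{B_g}$,
so that $fx=a$. The observation, applied to $f-a$, shows that $a\in A$ if and only if $f1_W=a$ for some $W$. This says
that $fy=0$ for all units $y\ne x$ near $x$. Equivalently, $\{y\mid fy=0\}\in\mathcal U$ for every nonprincipal
ultrafilter $\mathcal U$ converging to $x$.

For $y$ near $x$ we have $fy=\sum_ga_g\beta_g(y)$, where $\beta_g(y)$ is the element of $B_g$ with source $y$. Moreover
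$\beta_g(y)=\beta_{g'}(y)$ if and only if $y\in B_g^{-1}B_{g'}$. Since $B_g^{-1}B_{g'}$ is an open bisection containing
$g^{-1}g'$, the set of these $y$ belongs to $\mathcal U$ if and only if $g^{-1}g'\in X_{\mathcal U}$. Hence $\{y\mid
fy=0\}\in\mathcal U$ exactly when the coefficients of $a$ add up to zero on each left coset of $X_{\mathcal U}$. This
is the condition $a\in\omega_{G_x}(X_{\mathcal U})$.
\end{proof}

Fix a set $\Omega\subseteq\G^0$ of representatives of the orbits. For $x\in\Omega$ and $y\in[x]$, choose an arrow
$\gamma_y$ from $x$ to $y$, with $\gamma_x=x$. The elements $\gamma_y\gamma_z^{-1}$ are matrix units, and they identify
$K[\G]$ with $\bigoplus_{x\in\Omega}\M_{[x]}(KG_x)$. By Lemma \ref{same}, $A\cap K[\G]$ is an ideal of $K[\G]$. So
$J_x$ is an ideal of $KG_x$, and
\begin{equation}\label{matrix}
A\cap K[\G]=\bigoplus_{x\in\Omega}\M_{[x]}(J_x).
\end{equation}

\begin{theor}\label{minimal}
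Up to isomorphism, the minimal left ideals of $A$ are the left ideals $AL$, where $x\in\Omega$ and $L$ is a minimal
left ideal of $KG_x$ contained in $J_x$.
\end{theor}
\begin{proof}
The left ideals of $K[\G]$ inside the column $K[\G]x$ are the modules $K[\G]L=\bigoplus_y\gamma_yL$, with $L$ a left
ideal of $KG_x$. Such a module equals $AL$ by Lemma \ref{same}. It is minimal if and only if $L$ is, and it lies in $A$
if and only if $L\subseteq J_x$. By Proposition \ref{finite}, every minimal left ideal of $A$ lies in the ideal
\eqref{matrix}. Right multiplication by a suitable $\gamma_y$ is nonzero on it, and so carries it isomorphically onto a
minimal left ideal inside $A\cap K[\G]x$, for some $x\in\Omega$.
\end{proof}

\section{The socle of a Steinberg algebra}

We write $I(Y)$ for the ideal of $A$ generated by a subset $Y$. For each unit $x$, put
$$S_x=\{a\in\Soc(KG_x)\mid a\in\omega_{G_x}(X)\text{ for every limit subgroup $X$ at }x\}.$$
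When $\G$ is Hausdorff, $S_x$ is $\Soc(KG_x)$ at the isolated units and zero elsewhere.

\begin{theor}\label{main}
Let $\G$ be any ample groupoid and $K$ any field. The left and right socles of $A_K(\G)$ coincide, and
$$\Soc(A_K(\G))=\bigoplus_{x\in\Omega}I(S_x)\cong\bigoplus_{x\in\Omega}\M_{[x]}(S_x).$$
If $S_x\ne0$, then:
\begin{enumerate}
\item $G_x$ is amenable, and all its residually finite subgroups are finite;
\item $G_x$ is trivial or has a nontrivial finite normal subgroup;
\item $G_x$ is $K$-admissible, if $K$ is transcendental of positive characteristic;
\item $G_x$ is finite, if $K$ is transcendental and either algebraically closed or real closed.
\end{enumerate}
\end{theor}
\begin{proof}
By Proposition \ref{finite}, $\Soc(A)$ is the socle of the left $K[\G]$-module \eqref{matrix}. The socle of a direct
sum is the direct sum of the socles, so we may compute it column by column, as in the proof of Theorem \ref{minimal}.
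The result is $\bigoplus_x\M_{[x]}(J_x\cap\Soc(KG_x))$. We have $J_x\cap\Soc(KG_x)=S_x$ by Proposition \ref{Jx}, and
$\M_{[x]}(S_x)=K[\G]S_xK[\G]=I(S_x)$ by Lemma \ref{same}.

By symmetry, the right socle of $A$ is obtained in the same way from $J_x$ and the right socle of $KG_x$. The latter
equals $\Soc(KG_x)$ by Corollary \ref{conseq}, so the two socles of $A$ agree. Assertions (1) and (2) follow from
Theorem \ref{amenable} and Corollary \ref{conseq}, assertion (3) from Corollary \ref{classif}, and (4) from Theorem
\ref{locfin}.
\end{proof}

Call a unit a \emph{line point} if it is isolated and has trivial isotropy group. Let $P_l(\G)\subseteq A$ be the set
of line points.

\begin{corol}\label{line}
Let $K$ be any field. Assume one of the following.
\begin{enumerate}
\item Each nontrivial isotropy group of $\G$ is nonamenable, or contains an infinite residually finite subgroup, or has
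no nontrivial finite normal subgroup. (For example, the isotropy groups are torsion-free.)
\item $\G$ is Hausdorff and $A_K(\G)$ is prime.
\end{enumerate}
Then $\Soc(A_K(\G))=I(P_l(\G))\cong\bigoplus_{x\in\Omega\cap P_l(\G)}\M_{[x]}(K)$, a locally matricial algebra.
\end{corol}
\begin{proof}
Suppose that $S_x\ne0$. In case (1), $G_x$ is trivial by Theorem \ref{main}, and then $x$ is isolated by Proposition
\ref{Jx}. In case (2), $x$ is isolated and the corner $xAx=KG_x$ is prime, so $G_x$ is trivial by Corollary
\ref{conseq}. Conversely, $S_x=Kx$ at every line point.
\end{proof}

The Leavitt path algebra of a row-finite graph is the Steinberg algebra of its boundary path groupoid, whose isotropy
groups are trivial or infinite cyclic. A boundary path is a line point in our sense exactly when it has an initial
segment $\mu$ whose range is a line point of the graph. Its characteristic function is then $\mu\mu^*$, which generates
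the same ideal as the vertex $r(\mu)$. So Corollary \ref{line} contains the description of the socle in \cite{AMMS1}.

The next criterion is immediate from Theorem \ref{main} and Corollary \ref{classif}. It is the form that the
nonvanishing criterion of \cite{CGMMR} takes when Condition (LP) is dropped.

\begin{corol}\label{nonzero}
Let $\G$ be a Hausdorff ample groupoid and $K$ a transcendental field.
\begin{enumerate}
\item If $K$ has positive characteristic, then $A_K(\G)$ has nonzero socle if and only if some isolated unit has a
$K$-admissible isotropy group.
\item If $K$ is algebraically closed or real closed, then $A_K(\G)$ has nonzero socle if and only if some isolated unit
has a finite isotropy group.
\end{enumerate}
\end{corol}

\begin{exem}
The Hausdorff hypothesis is needed in Corollary \ref{nonzero}. Fix a point $x$ of the Cantor set $C$. Let $\G$ be the
quotient of the group bundle $C\times\Z/2\Z$ obtained by collapsing every fibre except the one over $x$, and write
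$G_x=\{x,g\}$. The only limit subgroup at $x$ is $G_x$. So $\Soc(A_K(\G))=K(x-g)$, although no unit is isolated.
\end{exem}

\begin{exem}
The socle really depends on the field. Let $\G$ be the Pr\"ufer group $\Z(q^\infty)$, and let $e$ be the average of its
subgroup of order $q$. The ideal $(1-e)A_\Q(\G)$ is isomorphic to the field generated over $\Q$ by the roots of unity
of $q$-power order. So the socle is nonzero, and is not locally matricial over $\Q$. Over $\mathbb{C}$ the socle is
zero.
\end{exem}

Our last result gives the structure of the socle as an algebra.

\begin{theor}\label{structure}
Let $\G$ be any ample groupoid.
\begin{enumerate}
\item For every field $K$, the socle of $A_K(\G)$ is a direct sum of ideals, each of which has square zero or is
isomorphic to $\M_\Lambda(D)$ for a set $\Lambda$ and a division algebra $D$. If $K$ is transcendental of positive
characteristic, each $D$ is an algebraic field extension of $K$.
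\item Let $K$ be algebraically closed of characteristic zero, with $K\not\cong\overline\Q$; for instance,
$K=\mathbb{C}$. Then the socle is the locally matricial algebra
$$\Soc(A_K(\G))\cong\bigoplus_{(x,\rho)}\M_{[x]\times\{1,\dots,\dim\rho\}}(K).$$
Here $x$ runs over the elements of $\Omega$ with finite isotropy group, and $\rho$ over the classes of irreducible
representations of $G_x$ in which no limit subgroup at $x$ fixes a nonzero vector. If $\G$ is Hausdorff, the socle is
the ideal generated by the isolated units with finite isotropy group.
\end{enumerate}
\end{theor}
\begin{proof}
(1) The ideal $S_x$ is the direct sum of its intersections with the homogeneous components $S$ of $\Soc(KG_x)$. By
Corollary \ref{conseq}, either $S^2=0$ or $S\cong\M_n(D)$. In the second case, $S_x\cap S$ is $0$ or $S$. Now apply
Theorem \ref{main} and, for the last assertion, Theorem \ref{locfin}.

(2) By Theorem \ref{main}, only finite groups $G_x$ contribute. For these, $KG_x$ is semisimple, so $S_x=J_x$ is a sum
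of simple components $e_\rho KG_x\cong\M_{\dim\rho}(K)$, with $e_\rho$ a central idempotent. The component $e_\rho
KG_x$ lies in $\omega_{G_x}(X)$ if and only if $e_\rho K[G_x/X]=0$. By Frobenius reciprocity, this means that $X$ fixes
no nonzero vector of $\rho$. If $\G$ is Hausdorff, the nonzero $S_x$ are the algebras $KG_x$ with $x$ isolated and
$G_x$ finite, and $I(KG_x)=I(\{x\})$.
\end{proof}

\begin{rema}\label{gap}
We expect Corollary \ref{classif}, and with it Theorem \ref{main}(3), to hold over every field. We have not proved this
for fields that are algebraic over their prime field, nor for fields of characteristic zero that are neither
algebraically closed nor real closed. By \cite{HR}, a counterexample could not be locally finite. By Theorem
\ref{amenable} and Corollary \ref{conseq}, it would therefore contain an infinite, finitely generated, amenable group
all of whose residually finite subgroups are finite. We know of no such group.
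\end{rema}

\end{document}
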